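\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Inverse Degree Bound\\ on the Diameter of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Summing $1/d(v)$ over the vertices of a graph gives its \emph{inverse degree} $r$. Fulek, Mori\'c and Pritchard showed, with computer assistance, that a connected planar graph has diameter $D<\frac52 r$, and that the factor $\frac52$ cannot be lowered. We deduce their theorem from one edge count and the inequality $20/d\ge 9-d$ for positive integers $d$. The same argument gives, by hand, the sharp bound $r\ge\frac25D+\frac{37}{60}$ and its unique extremal graph.
\end{abstract}

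\section{Introduction}

This note is about how long a planar graph can be when its inverse degree is given. Throughout, $G=(V,E)$ is a connected simple graph with $n\ge2$ vertices and $m$ edges, and $d(v)$ is the degree of a vertex $v$. The \emph{diameter} $D=D(G)$ is the largest number of edges on a shortest path of $G$, and the \emph{inverse degree} is $r=r(G):=\sum_{v\in V}1/d(v)$.

Interest in $r$ began with a conjecture of the program Graffiti~\cite{Fajtlowicz}, that $r$ bounds the mean distance from above. Erd\H{o}s, Pach \& Spencer~\cite{Erdos} refuted it and showed that $D=O(r\log n/\log\log n)$; the constant was improved by Dankelmann, Swart \& van den Berg~\cite{Dankelmann}. For planar graphs, Mukwembi~\cite{Mukwembi} proposed the bound $D\le\frac94r$. Fulek, Mori\'c \& Pritchard~\cite{FMP} found that the correct factor is larger:

\begin{theorem}[\cite{FMP}]\label{thm:main}
Every connected planar graph satisfies $D<\frac52r$, and infinitely many of them satisfy $D=\frac52r-O(1)$.
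\end{theorem}

Theirs is the only earlier proof we know of. It performs surgery on a minimal counterexample, distinguishes seven types of boundary for the surgery, checks two families of inequalities by computer, and ends with a shortest-path computation. They also state the following refinement, remarking that it calls for changes to their proof and an exhaustive search of the planar graphs on at most nine vertices. Here $K_5^-$ is $K_5$ with one edge removed.

\begin{theorem}[stated in \cite{FMP}]\label{thm:sharp}
Every connected planar graph satisfies $r\ge\frac25D+\frac{37}{60}$, with equality exactly for $K_5^-$.
\end{theorem}

We prove both theorems by direct counting. The only outside result needed is \emph{Euler's bound}: a simple planar graph on $N\ge3$ vertices has at most $3N-6$ edges. In Section~\ref{sec:count} we sort the vertices into levels by distance and count the edges that each small level forces $G$ to lose. In Section~\ref{sec:proof} we replace $1/d$ by the line through its values at $4$ and $5$. This turns the edge count into a contribution of at least $\frac25$ to $r$ from each level.

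Several ingredients are taken from \cite[Section 2]{FMP}: the tight examples, the use of Euler's bound between two levels of size at most $2$, and the path through earlier levels that joins the two vertices of a level. Bounding a convex function by a line is a standard device. What we add is the refined edge count and its combination with this particular line, which together make surgery and computation unnecessary.

\section{Initial Bounds from Counting Edges}\label{sec:count}

Let $G$ be planar, and fix a vertex $s$ at distance $D$ from some other vertex. For $0\le i\le D$, the \emph{level} $V_i$ is the set of vertices at distance $i$ from $s$, and $n_i:=|V_i|\ge1$. The ends of any edge lie in the same level or in consecutive levels. Call an edge a \emph{link} if it joins two levels of size $1$, and let $p$ be the number of links. Put $c_D:=3$, and for $0\le i<D$ put
\[
c_i:=\begin{cases}3&\text{if }n_i=1,\\ 1&\text{if }n_i=2,\\ 0&\text{if }n_i\ge3.\end{cases}
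\]

\begin{lemma}\label{lem:count}
Every connected planar graph satisfies $m\le 3n+p-\sum_{i=0}^Dc_i$.
\end{lemma}

The proof closes this section. Although we will not need it, the lemma also yields the auxiliary bound of \cite[Theorem 2]{FMP}.

\begin{corollary}
Every connected planar graph satisfies $3D\le4(n-1)-m$.
\end{corollary}
\begin{proof}
Since $n-1\ge\sum_{i<D}n_i$, the lemma gives $4(n-1)-m\ge\sum_{i<D}(n_i+c_i)-p$. Each term of the sum is at least $3$, and it equals $4$ if a link joins $V_i$ to $V_{i+1}$.
\end{proof}

Next we recall the examples from~\cite{FMP}. Take $k\ge2$ disjoint edges $x_1y_1,\dots,x_ky_k$, and for each $j<k$ join both of $x_j,y_j$ to both of $x_{j+1},y_{j+1}$. This graph can be drawn in the plane one pair at a time: put $x_{j+1}$ beside the edge $x_jy_j$ so as to form a triangular face, and put $y_{j+1}$ inside that face. The diameter is $k-1$. Four vertices have degree $3$ and the others have degree $5$, so $r=\frac43+\frac{2k-4}5$ and $D=\frac52r-\frac73$. This gives the second assertion of Theorem~\ref{thm:main}.

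\begin{proof}[Proof of Lemma~\ref{lem:count}]
List the indices $i$ with $c_i>0$ in increasing order; the list starts with $0$ and ends with $D$. For consecutive entries $L<R$, let $X=V_{L+1}\cup\dots\cup V_R$, and let $F$ be the set of edges with one end in $X$ and the other in $V_L\cup X$. The sets $X$ partition $V\setminus\{s\}$. The sets $F$ partition $E$, because an edge lies in $F$ exactly when the last level that it meets is contained in $X$. We bound each $|F|$, noting that $n_L\le2$.

\smallskip
{\bf Case} $n_L=1$, $|X|=1$. Then $F$ is a single link, so $|F|=3|X|-c_L+1$.

\smallskip
{\bf Case} $n_L=1$, $|X|\ge2$. Euler's bound gives $|F|\le3(|X|+1)-6=3|X|-c_L$.

\smallskip
{\bf Case} $n_L=2$. Write $V_L=\{u,v\}$, and note that $uv\notin F$. The union of shortest paths from $u$ and from $v$ to $s$ contains a $u$-$v$ path whose inner vertices all lie in levels before $V_L$. So $G$ contains a subdivision of the simple graph $(V_L\cup X,\,F\cup\{uv\})$, which is therefore planar. Euler's bound gives $|F|+1\le3(|X|+2)-6$, that is, $|F|\le3|X|-c_L$.

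\smallskip
The first case occurs at most $p$ times. Summing, we get $m\le3(n-1)+p-\sum_{i<D}c_i$, which is the stated bound since $c_D=3$.
\end{proof}

\section{Proof that $r(G)\ge\frac25(D(G)+1)$, and the Sharp Form}\label{sec:proof}

The plan is as follows.
\begin{itemize}
\item Use Lemma~\ref{lem:count} to bound $20r$ from below by a sum of weights, one for each level.
\item Check that every weight is at least $8$, which gives Theorem~\ref{thm:main}.
\item Collect the extra weight at the two ends, which gives Theorem~\ref{thm:sharp}.
\end{itemize}

\subsection{Preliminaries}

For every positive integer $d$,
\[
\frac{20}d=9-d+\varepsilon(d),\qquad\text{where}\quad\varepsilon(d):=\frac{(d-4)(d-5)}d\ge0 .
\]
In particular $\varepsilon(1)=12$, $\varepsilon(2)=3$ and $\varepsilon(3)=\frac23$. Let $\ell(v)$ be the number of links at $v$. Then $\sum_v\ell(v)=2p$, and $\ell(v)=0$ unless $v$ is alone in its level. Define the \emph{weight} of $V_i$ to be
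\[
w_i:=3n_i+2c_i+\sum_{v\in V_i}\bigl(\varepsilon(d(v))-\ell(v)\bigr).
\]
Summing the identity for $20/d$ over all vertices and applying Lemma~\ref{lem:count}, we obtain
\begin{equation}\label{eq:weights}
20r=9n-2m+\sum_{v\in V}\varepsilon(d(v))
\ \ge\ 3n+2\sum_{i=0}^Dc_i-2p+\sum_{v\in V}\varepsilon(d(v))
=\sum_{i=0}^Dw_i.\tag{$\ast$}
\end{equation}

\subsection{The Weight of a Level}

\begin{claim}\label{claim:eight}
For $0\le i\le D$ we have $w_i\ge8$.
\end{claim}
\begin{proof}
If $n_i\ge3$, then $w_i\ge3n_i\ge9$. If $n_i=2$, then $c_i\ge1$, so $w_i\ge6+2=8$. If $V_i=\{v\}$, then $w_i=9+\varepsilon(d(v))-\ell(v)$, which is at least $8$ when $\ell(v)\le1$. When $\ell(v)\ge2$, both neighbouring levels have size $1$, so $d(v)=\ell(v)=2$ and $w_i=9+3-2=10$.
\end{proof}

By \eqref{eq:weights} and Claim~\ref{claim:eight}, $20r\ge8(D+1)$. Hence $D\le\frac52r-1$, and the proof of Theorem~\ref{thm:main} is complete.

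\subsection{The Sharp Constant}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Call $w_i-8\ge0$ the \emph{excess} of $V_i$. Since $\frac1{20}(8+\frac{13}3)=\frac{37}{60}$, the inequality follows from \eqref{eq:weights} if the total excess is at least $\frac{13}3$, and it is strict if the total is larger.

Consider an end level, $V_0$ or $V_D$; both have $c_i=3$. If it has two or more vertices, its excess is at least $4$. If it is a single vertex $v$, its excess is $1+\varepsilon(d(v))-\ell(v)$. All neighbours of $v$ then lie in one level, so either $\ell(v)=0$ or $\ell(v)=d(v)=1$. The excess is thus at least $4$ if $d(v)\le2$, exactly $\frac53$ if $d(v)=3$, and at least $1$ if $d(v)\ge4$. In particular, both end levels have excess at least $1$.

If some level has excess at least $4$, then together with an end level other than itself it gives a total of at least $5>\frac{13}3$. So suppose that every excess is less than $4$. Then every level has size at most $3$, and each end level is a single vertex of degree at least $3$. These two degrees must equal $3$, so $n_1=n_{D-1}=3$, and $D\ge2$ because $n_D=1$. The levels $V_0,V_1,V_D$ now have total excess at least $\frac53+1+\frac53=\frac{13}3$, as required.

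If $D\ge3$, the level $V_{D-1}$ adds at least $1$ more. Equality therefore forces the level sizes to be $1,3,1$, which makes $G$ a spanning subgraph of $K_5^-$. The graph $K_5^-$ is planar, with $D=2$ and $r=\frac23+\frac34=\frac45+\frac{37}{60}$, and each of its proper connected spanning subgraphs has larger inverse degree.
\end{proof}

\section{Conclusion}

Our bounds used planarity only to apply Euler's bound to graphs having a subdivision in $G$. Mader~\cite{Mader} proved that a simple graph on $N\ge3$ vertices with no subdivision of $K_5$ also has at most $3N-6$ edges. If $G$ contains no subdivision of $K_5$, then neither does any graph having a subdivision in $G$. So with Mader's theorem in place of Euler's bound, the same proof extends Theorems~\ref{thm:main} and~\ref{thm:sharp} to all connected graphs with no subdivision of $K_5$, and in particular to those with no $K_5$ minor. Graphs excluding a clique minor were suggested for study in~\cite{FMP}; it would be interesting to know whether counting by levels also gives the best ratio $D/r$ for larger cliques.

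\begin{thebibliography}{9}

\bibitem{Dankelmann}
P.~Dankelmann, H.~C.~Swart and P.~van den Berg.
Diameter and inverse degree.
\emph{Discrete Math.} 308 (2008), 670--673.

\bibitem{Erdos}
P.~Erd\H{o}s, J.~Pach and J.~Spencer.
On the mean distance between points of a graph.
\emph{Congr. Numer.} 64 (1988), 121--124.

\bibitem{Fajtlowicz}
S.~Fajtlowicz.
On conjectures of Graffiti II.
\emph{Congr. Numer.} 60 (1987).

\bibitem{FMP}
R.~Fulek, F.~Mori\'c and D.~Pritchard.
Diameter bounds for planar graphs.
\emph{Discrete Math.} 311 (2011), 327--335. Our references are to the version at arXiv:1006.2493.

\bibitem{Mader}
W.~Mader.
$3n-5$ edges do force a subdivision of $K_5$.
\emph{Combinatorica} 18 (1998), 569--595.

\bibitem{Mukwembi}
S.~Mukwembi.
On diameter and inverse degree of a graph.
\emph{Discrete Math.} 310 (2010), 940--946.

\end{thebibliography}

\end{document}
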